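\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimrob}{\dim_{\mathrm{rob}}}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\supp}{supp}

\title{Local subgroups and optimal anti-concentration exponents\\ in o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

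\begin{document}
\maketitle

\begin{abstract}
We show that a $k$-dimensional definable subset $S$ of an o-minimal group either contains a coset of a local subgroup, or satisfies $\PP(X_0\cdots X_k\in S)\le\rho^{2/(k+2)-o(1)}$ for all independent discrete $X_i$ with point probabilities at most $\rho$. The exponent is optimal for every $k$, and replaces Spink's exponent $2^{-k}$. As an application, we prove the two weaker parts of Spink's conjecture on random walks in definable groups and disprove the two stronger parts.
\end{abstract}

\section{Introduction}

A tame subset $S$ of a group $G$ should not contain much of a large product set unless some piece of $S$ itself resembles a group. In this paper we identify that piece, and determine the exponent governing how much of a product set $S$ can contain in its absence. Throughout, $G$ is a group definable in an arbitrary o-minimal structure $(M,<,\ldots)$, equipped with the t-topology of Pillay \cite{Pil}. For a $G$-valued random variable $X$ we write $\rho(X)=\sup_g\PP(X=g)$.

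\begin{defn}[\cite{Sp}]
For $S\subset G$, let $\dimrob(S)$ be the supremum of those $r$ such that, for every $t$, the set $S$ contains a product $A_1\cdots A_r$ with all $|A_i|=t$. We say $S$ has \emph{unboundedly long progressions} if for every $m$ it contains an $m$-element set $\{h,gh,\ldots,g^{m-1}h\}$. In a Lie group, an \emph{exponential arc} is a set $\{\exp(tv)h:0\le t\le c\}$ with $v\ne0$ and $c>0$.
\end{defn}

Our starting point is the following theorem, which extends work of Fox, Kwan and Spink \cite{FKS} on $(\RR^d,+)$.

\begin{thm}[Spink \cite{Sp}]\label{thm:spink}
Let $S\subset G$ be definable of dimension $k$.
\begin{enumerate}[a)]
\item We have $\dimrob(S)=\infty$ if and only if $S$ has unboundedly long progressions. In the structure $\RR_{an,\exp}$, this happens if and only if $S$ contains an exponential arc.
\item Otherwise $\dimrob(S)\le k$, and $\PP(X_0\cdots X_k\in S)=O_S(\max_i\rho(X_i)^{1/2^i})$ for independent $X_0,\ldots,X_k$.
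\end{enumerate}
\end{thm}

Spink asked what should replace an exponential arc in a general o-minimal structure \cite[Question 1.8]{Sp}. Our first theorem gives an answer, and removes the restriction to $\RR_{an,\exp}$.

\begin{defn}
A \emph{local subgroup} is a definable set $H\subset G$, containing $1$ as a non-isolated point, for which there is an open $U\ni1$ such that $H\cap U$ is closed in $U$ and $x^{-1}y\in H$ for all $x,y\in H\cap U$. A \emph{local coset} is a translate $hH$ of a local subgroup.
\end{defn}

\begin{thmx}\label{A}
For a definable $S\subset G$, the following are equivalent.
\begin{enumerate}[a)]
\item $\dimrob(S)=\infty$.
\item $S$ has unboundedly long progressions.
\item $S$ contains a local coset $hH$.
\end{enumerate}
In this case $H$ can be chosen commutative. In every o-minimal structure on $(\RR,<)$, these conditions hold if and only if $S$ contains an exponential arc.
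\end{thmx}

Our main theorem is the quantitative side of this dichotomy. When all $\rho(X_i)\le\rho_*$, Theorem~\ref{thm:spink} gives the bound $O(\rho_*^{1/2^k})$. We find the correct exponent.

\begin{thmx}\label{B}
Let $k\ge1$ and $\eps>0$, and let $S\subset G$ be a definable set of dimension at most $k$ without unboundedly long progressions. If $X_0,\ldots,X_k$ are independent discrete random variables in $G$ with $\rho(X_i)\le\rho_*$, then
\[
\PP(X_0\cdots X_k\in S)=O_{S,k,\eps}\big(\rho_*^{\frac2{k+2}-\eps}\big).
\]
The constant is uniform over all such $S$ in a definable family.
\end{thmx}

Thus a local coset is forced as soon as, for arbitrarily large $N$, a proportion $N^{-2/(k+2)+\eps}$ of the tuples in some $N\times\cdots\times N$ grid in $G^{k+1}$ have their product in $S$. The exponent cannot be increased, even if more factors are allowed.

\begin{exmp}
The paraboloid $S=\{(x,|x|^2):x\in\RR^k\}\subset(\RR^{k+1},+)$ has no three-term progression. Fix $m$, put $W=2km^2w^2$, and add $m$ independent uniform elements of $\{-w,\ldots,w\}^k\times\{-W,\ldots,W\}$. With probability $\gg_m1$, the last coordinates of the first $m-1$ summands have sum in $[-W/2,W/2]$. In that case, whatever the other coordinates are, one value of the last coordinate of the last summand puts the total in $S$. So the total lies in $S$ with probability $\gg w^{-2}\gg\rho_*^{2/(k+2)}$. Also $S$ is a sum of $k$ parabolas, so there is no non-trivial bound with only $k$ factors.
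\end{exmp}

The closest results to Theorem~\ref{B} outside \cite{FKS,Sp} are Zarankiewicz bounds for semi-algebraic hypergraphs, due to Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}, Do \cite{Do}, and Tidor and Yu \cite{TY}. For semi-algebraic $S\subset G\subset\RR^d$, the bound of \cite{TY} gives the exponent $(k+1)/(kd+1)$. This depends on the ambient dimension, and for $k\ge2$ it is less than $2/(k+2)$ even when $d=k+1$. In the o-minimal setting there are planar incidence bounds \cite{CGS}, and bounds of Tong \cite{Tong} whose exponents depend on the defining relation. In Theorem~\ref{B} the exponent depends on neither the group nor the structure.

For our last theorem, let $X=g_1^{\pm1}\cdots g_n^{\pm1}$ with independent uniform signs, where each $g_i$ has order at least $s$, and put
\[
\rho_S=\PP(X\in S),\qquad\delta=\max(s^{-1},n^{-1/2}).
\]
For $S$ of dimension $k\ge1$ without unboundedly long progressions, Spink proved $\rho_S=O_S(\delta^{1/2^k})$. Parts a) and b) of \cite[Conjecture 2.5]{Sp} predict that this exponent can be increased, by an amount depending on $S$ and on $(k,G)$ respectively. Parts c) and d) predict $\rho_S\le\delta^{1-o(1)}$ and $\rho_S=O_S(\delta)$. In $(\RR^d,+)$, part c) was proved in \cite{FKS}, and Grebennikov and Kwan \cite{GK} proved d) for semi-algebraic sets. We show that a) and b) hold, while c) and d) fail. Here $\TT$ is the semi-algebraic group $[0,1)$ with addition modulo $1$.

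\begin{thmx}\label{C}
Let $k\ge1$.
\begin{enumerate}[a)]
\item For $S$ as in Theorem~\ref{B} we have $\rho_S=O_{S,k,\eps}(\delta^{\frac2{k+2}-\eps})$, uniformly in definable families.
\item There is a semi-algebraic family of $k$-dimensional subsets of $\TT^{k+1}$ without three-term progressions such that, for all $s\ge2$ and even $n$, some member $S$ and some $g_1,\ldots,g_n$ of order at least $s$ have $\rho_S\gg_k\delta^{\frac2{k+2}}$.
\item The curve $S=\{(x,x^2):0\le x<\frac12\}\subset\TT\times\RR$ has no three-term progression, and for every odd $n\ge3$ there are $g_1,\ldots,g_n$ of infinite order with $\rho_S\gg n^{-1/3}$.
\end{enumerate}
\end{thmx}

We do not know whether $\eps$ can be removed from Theorems~\ref{B} and~\ref{C}.

To prove Theorem~\ref{B} we partition each factor twice, at a scale $n$. The first round places a substantial share of the solutions of $x_0\cdots x_k\in S$ in boxes of total measure about $1/n$. The second subdivides these so that, up to an error of about $1/n^2$, every box is nearly full or nearly empty. A nearly full box must have a light side, as $S$ contains no large product set. The key point is that both rounds together cut a translate of $S$ into only $n^{k+o(1)}$ pieces. This gives a bound of about $n^{-2}+\rho_*n^k$.

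The applications are in Section~\ref{sec:app}, and the later sections prove Theorems~\ref{A} and~\ref{B}.

\section{Applications to random walks in definable groups}\label{sec:app}

\subsection{Forward theorems}

The examples below use the digit expansions of Behrend's construction \cite{Beh}. In a torus, the digits of $\ell$ can be read off definably from a multiple $\ell g$.

\begin{proof}[Proof of Theorem~\ref{C}]
a) Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite[Corollary 1]{JS} proved that $\rho(X)\le3\delta$ for such a walk in any group. We may assume $n>k$. Split the steps into $k+1$ consecutive blocks of length at least $\lfloor n/(k+1)\rfloor$, and apply Theorem~\ref{B} with $\rho_*=O_k(\delta)$.

For b) and c), we use that half the sum of an even number $n$ of uniform signs takes each integer value of size $O_k(\sqrt n)$ with probability $\gg_k n^{-1/2}$ when $n$ is large. Bounded $n$ is covered by the term $\ell=0$ below. We also use that a relation $z+z''=2z'$ in $\TT$ between elements of $[0,\frac12)$ holds in $\RR$. Hence the graphs of strictly convex functions appearing below have no three-term progressions.

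b) For real $w\ge1$ and $\beta\ge4k$, and with $x_0=0$, let
\[
S_{w,\beta}=\Big\{(x_1,\ldots,x_k,y):0\le x_i<\tfrac12,\quad \beta w^2y=x_k+\sum_{i=1}^k(wx_i-x_{i-1})^2\Big\}.
\]
This is the graph of a strictly convex function with values in $[0,\frac12)$.

Take $w=\lceil\delta^{-1/(k+2)}\rceil$. Take $\beta=4k$ if $s\le\sqrt n$, and $\beta=4k\sqrt2$ otherwise. Put $L=\beta w^{k+2}$ and $g=(w^{-1},\ldots,w^{-k},L^{-1})$, and let every $g_i$ be obtained by halving the coordinates of $g$. The order of $g_i$ is $2L\ge s$ in the first case and infinite in the second. For integers $0\le a_1,\ldots,a_k<w/2$, set
\[
\ell=\sum_{i=1}^ka_iw^{i-1}+w^k\sum_{i=1}^ka_i^2<L.
\]
For $i\le k$ the $i$th coordinate of $\ell g$ is $x_i=(a_1+\cdots+a_iw^{i-1})/w^i<\frac12$. Thus $wx_i-x_{i-1}=a_i$ and $\ell g\in S_{w,\beta}$. This gives at least $(w/2)^k$ distinct points.

Since $L=O_k(\delta^{-1})=O_k(\sqrt n)$, each of these points has probability $\gg n^{-1/2}$. In the first case $Lg=0$, and summing over the integers in $[0,L+\sqrt n]$ congruent to $\ell$ modulo $L$ improves this to $\gg1/L$. In both cases $\rho_S\gg w^k\delta\ge\delta^{2/(k+2)}$.

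c) Let $w=\lceil n^{1/6}\rceil$ and $g=(w^{-1},w^{-3})$. Take $g_1=(\frac1{2w^2},\frac1{4w^4})$ and $g_2=\cdots=g_n=(\frac1{2w},\frac1{2w^3})$. For an integer $0\le a<w/2$ and $\ell=a+wa^2=O(\sqrt n)$, we have $g_1+\ell g=(x,x^2)$ with $x=\frac aw+\frac1{2w^2}<\frac12$. Hence $\rho_S\gg wn^{-1/2}\ge n^{-1/3}$.
\end{proof}

\begin{rem}
The map $(x,y)\mapsto e^{y+2\pi ix}$ turns c) into an $\RR_{an,\exp}$-definable counterexample in $GL_1(\mathbb C)$. Also, for $\beta=4k\sqrt2$ the family in b) assembles into the single set $\{(z,w,w^2):w\ge1,\ z\in S_{w,\beta}\}$ of dimension $k+1$. It has no three-term progression, and the lower bound transfers to it by adding a step $(0,w,w^2)$. So if uniformity in families is not required, the best exponent in a) is $2/3$ for $k=1$, and lies between $2/(k+2)$ and $2/(k+1)$ for $k\ge2$.
\end{rem}

\subsection{Inverse theorems}

Now let $X$ be a product of $n>k$ arbitrary independent steps, each taking every value in its support with probability at least $p_0>0$.

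\begin{cor}
Let $S$ be as in Theorem~\ref{B}.
\begin{enumerate}[a)]
\item The product $X'$ of some block of at least $\lfloor n/(k+1)\rfloor$ consecutive steps has $\rho(X')\gg_{S,k,\eps}\rho_S^{(k+2)/2+\eps}$.
\item We have $\rho_S=O_{S,k,\eps}\big(p_0^{-1}\rho(X)^{\frac2{(k+1)(k+2)}-\eps}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
For a), apply Theorem~\ref{B} to $k+1$ nearly equal blocks. For b), we split the walk as in \cite[Lemma 3.3]{Sp}. We may assume $\tau=\rho(X)^{1/(k+1)}<1$. Choose $k$ successive, possibly empty, blocks, each as long as possible subject to its product having $\rho\ge\tau$. Let the remaining steps form a last block. Since $\rho$ is supermultiplicative, the last block has $\rho\le\tau$, and so is nonempty. By maximality the others have $\rho<\tau/p_0$. Now apply Theorem~\ref{B}.
\end{proof}

Point-concentration inverse theorems, such as that of Nguyen \cite{Ng}, can be applied to the block in a). The exponent in b) improves on Spink's $1/(2^{k+1}-1)$ for all $k\ge2$; we do not claim that it is optimal.

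\section{Facts about o-minimality}

We use the basic theory of dimension and cell decomposition \cite{vdD} freely, with $\dim\emptyset=-\infty$. From now on a \emph{measure} is nonnegative, finitely supported, and of total mass at most $1$. Implied constants may depend on the definable families under discussion and on $k,\eps,\eta$. They never depend on the chosen members of those families, on the measures, or on $n$.

The t-topology is a Hausdorff group topology given by a finite definable atlas \cite{Pil}. The first fact follows from the corresponding statements in \cite{vdD} by working in charts. Write $\partial_ZF$ for the boundary of $F\cap Z$ in the subspace $Z$, and $b(Z)$ for the number of definably connected components of $Z$.

\begin{fact}\label{f:top}
\begin{enumerate}[a)]
\item Some definable family of open sets is a neighborhood basis of $1$. In particular, closures are uniformly definable.
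\item For definable $F,Z\subset G$ with $Z\ne\emptyset$, both $\overline Z\setminus Z$ and $\partial_ZF$ have dimension less than $\dim Z$.
\item In a definable family, $b(Z)$ is bounded. In particular the finite members have bounded size.
\end{enumerate}
\end{fact}

The \emph{atoms} of sets $F_1,\ldots,F_q$ are the atoms of the Boolean algebra they generate. A set $F$ \emph{crosses} $W$ if $W\cap F$ and $W\setminus F$ are both nonempty. In the next three facts, $\mc F$ is a definable family of subsets of a definable set $Y$.

\begin{fact}[{\cite[Theorem 6.1]{ADHMS}}]\label{f:atoms}
If $Z\subset Y$ ranges over a definable family, then any $q\ge1$ members of $\mc F$ have $O(q^{\dim Z})$ atoms meeting $Z$.
\end{fact}

The cited theorem is the case $Z=M^d$. The general case follows by splitting $Z$ into boundedly many cells and projecting each injectively to at most $\dim Z$ coordinates. In particular definable families have finite VC-dimension, so the $\eps$-net theorem applies.

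\begin{fact}[Haussler, Welzl \cite{HW}]\label{f:net}
For a measure $\nu$ on $Y$ and $n\ge2$, some set of $O(n\log n)$ points of $\supp\nu$ meets every $F\in\mc F$ with $\nu(F)>1/n$.
\end{fact}

\begin{fact}[Distal cell decomposition {\cite[Section 2]{CGS}}]\label{f:distal}
There is a definable family $\mc F^*$ of subsets of $Y$ such that, for any $F_1,\ldots,F_q\in\mc F$, the set $Y$ is covered by $(q+2)^{O(1)}$ members of $\mc F^*$, none of which is crossed by any $F_i$.
\end{fact}

\begin{fact}[No small torsion \cite{Sp}]\label{f:nst}
For each $m$, every $g\ne1$ sufficiently close to $1$ has order greater than $m$.
\end{fact}

\section{Proof of Theorem~\ref{A}}

Following \cite{FKS,Sp}, we study the set $\Bad(T)=\{g\in G:\dim(T\cap gT)=\dim T\}$, in which we include the identity.

\begin{lem}\label{l:bad}
If $T\subset G$ is nonempty and definable and $\Bad(T)$ is infinite, then $T$ contains a local coset.
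\end{lem}

\begin{proof}
Write $x\sim y$ if $x^{-1}T$ and $y^{-1}T$ agree near $1$. This is a definable equivalence relation on $G$, and $T$ is a union of classes. Let $g\in\Bad(T)$ and $D=T\triangle gT$. Every $x\in(T\cap gT)\setminus\overline D$ satisfies $x\sim g^{-1}x$. These $x$ form a set of dimension $\dim T$, because $T\cap gT\cap\overline D\subset\overline D\setminus D$. So $\{(g,x)\in G\times T:x\sim g^{-1}x\}$ has dimension greater than $\dim T$, and some class $L\subset T$ is infinite.

If $x\sim y$, then $xv\sim yv$ for all $v$ near $1$. Hence the sets $x^{-1}L$ with $x\in L$ all have the same germ at $1$. By Fact~\ref{f:top}, $L$ has a non-isolated point, and a point near which it agrees with $\overline L$. Therefore every point of $L$ has both properties.

Fix $x_0\in L$. For $V$ in the definable neighborhood basis of $1$, put
\[
L_V=\{x\in L:x^{-1}L\cap V=x_0^{-1}L\cap V\}.
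\]
Each finite subset of $L$ lies in some $L_V$. Let $\ell=\dim L$. Some coordinate projection of $L$ to $M^\ell$ contains an open box, so for every $q$ there are $q^\ell$ points of $L$ in distinct atoms of $\ell q$ coordinate hyperplanes. By Fact~\ref{f:atoms}, some $L_V$ has dimension $\ell$. By Fact~\ref{f:top}, it has an interior point $h$ relative to $L$.

Let $H=h^{-1}L$. For $x\in H$ near $1$, both $hx$ and $h$ lie in $L_V$, so $x^{-1}H\cap V=H\cap V$. If $y\in H$ is also near $1$, then $x^{-1}y\in x^{-1}H\cap V\subset H$. So $H$ is a local subgroup and $hH\subset T$.
\end{proof}

\begin{prop}\label{p:grid}
For every definable family of subsets of $G$ and every $k\ge0$ there is a $t$ with the following property. If a member $S$ has dimension at most $k$ and contains no local coset, then it contains no product $A_0\cdots A_k$ with all $|A_i|\ge t$.
\end{prop}

\begin{proof}
We induct on $k$, the case $k=0$ being Fact~\ref{f:top}. Suppose $A_0\cdots A_k\subset S$. The set $\Bad(S)$ is uniformly definable, and finite by Lemma~\ref{l:bad}, so it has bounded size. For large $t$ we can therefore find $a,a'\in A_0$ with $aa'^{-1}\notin\Bad(S)$. Then
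\[
A_1\cdots A_k\subset a^{-1}(S\cap aa'^{-1}S).
\]
The right side has dimension less than $k$, contains no local coset, and ranges over a definable family. For large $t$ this contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A long progression contains a product of shorter ones, so b) implies a). Proposition~\ref{p:grid} shows that a) implies c).

Suppose $hH\subset S$, and take the neighborhood $U$ for $H$ to be definable and symmetric. If $g\in H$ and $g,\ldots,g^m\in U$, then all these powers lie in $H$, because $g^{-1}\in H\cap U$ and $g^{i+1}=(g^{-1})^{-1}g^i$. By Fact~\ref{f:nst} we can choose such a $g$ of order greater than $m$. The elements $hg^i=(hgh^{-1})^ih$ then give b).

Let $C_g$ be the center of the centralizer of $g$. It is a closed abelian subgroup containing $g$, uniformly definable in $g$. By the last paragraph the sets $C_g\cap H\cap U$ have unbounded size, so one of them is infinite and has a non-isolated point $x$. The elements $x^{-1}y$, with $y$ in this set, accumulate at $1$. Thus $C_g\cap H$ is a commutative local subgroup.

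Finally let $M=\RR$, so that $G$ is a Lie group \cite{Pil}. An exponential arc gives b). Conversely, given $H$, we argue as in the closed subgroup theorem. Choose nonzero $v_i\to0$ in the Lie algebra with $\exp(v_i)\in H$ and $v_i/|v_i|\to v$. Choose $c>0$ so that $\exp$ maps the closed ball of radius $c$ into $U$. For $0\le t\le c$, the powers $\exp(\lfloor t/|v_i|\rfloor v_i)$ lie in $H\cap U$ and converge to $\exp(tv)\in U$. Hence $S$ contains the exponential arc $\{h\exp(tv):0\le t\le c\}$.
\end{proof}

\section{Partitioning one factor}

In this section we prove a substitute for polynomial partitioning. Fix a definable relation $R\subset G\times Y$ with rows $R_x\subset Y$, a definable family $\mc Z$ of subsets of $G$, and $\eta>0$. We seek finite partitions $\mc P$ of $G$ into definable sets such that
\begin{equation}\label{e:deg}
\sum_{P\in\mc P}b(P\cap Z)=O(n^{\dim Z+\eta})\qquad\text{for all nonempty }Z\in\mc Z.
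\end{equation}

\begin{prop}\label{p:one}
There is a definable family $\mc Q$ of subsets of $Y$ with the following property. Let $n\ge1$, let $\nu$ be a measure on $Y$, and let $\lambda$ be a measure on $R$ with $\nu(R_x)\le1/n$ for all $(x,y)\in\supp\lambda$. Then there are a partition $\mc P$ satisfying \eqref{e:deg} and sets $Q_P\in\mc Q$ such that
\[
\nu(Q_P)=O(1/n)\quad\text{for all }P\in\mc P,\qquad\lambda\Big(\bigcup_{P\in\mc P}P\times Q_P\Big)\gg n^{-\eta}\lambda(R).
\]
\end{prop}

We iterate a step of bounded size. Distality lets us round the rows up to unions of boundedly many cells. We then decompose the rounded rows by chaining, a technique used for geometric set systems by Matou\v{s}ek \cite{Mat}. We cannot prescribe the scale at which this succeeds, but every scale is almost equally efficient.

\begin{lem}\label{l:step}
There are a definable family $\mc T$ of subsets of $G$ and a constant $C_0$ such that, for every integer $j_0\ge1$, there are an integer $j_1\ge j_0+2$ and a definable family $\mc D$ of subsets of $Y$ with the following property.

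Let $\nu,\lambda$ be measures on $Y,R$ with $\nu(R_x)\le2^{-j_0-2}$ for all $(x,y)\in\supp\lambda$. Then there are an integer $j\in[j_0,j_1]$, at most $C_0j2^j$ members of $\mc T$, and a set $D_P\in\mc D$ for each of their atoms $P$, such that
\[
\nu(D_P)\le2^{-j},\qquad\lambda\Big(\bigcup_PP\times D_P\Big)\ge\frac{\lambda(R)}{4j^2}.
\]
\end{lem}

\begin{proof}
Let $\mc W$ be the family given by Fact~\ref{f:distal} for the rows of $R$. Let $\mc T$ consist of the sets $T_W=\{x:R_x\cap W\ne\emptyset\}$ for $W\in\mc W$. Neither family depends on $j_0$. We may assume $\lambda\ne0$; let $\pi$ be its marginal on $G$, normalized to have mass $1$.

Apply Fact~\ref{f:net} to $\pi$ and the sets $\{x:R_x\text{ crosses }W\}$, and then Fact~\ref{f:distal} to the rows of the resulting points. We obtain a cover $W_1,\ldots,W_L\in\mc W$ of $Y$ such that
\[
\pi\{x:R_x\text{ crosses }W_i\}\le2^{-j_0-2}\quad\text{for all }i,
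\]
with $L$ bounded in terms of $j_0$. Fix $j_1\ge j_0+2$ with $2^{j_1}$ above this bound, and let $\mc D$ consist of the Boolean combinations of $2^{j_1}$ members of $\mc W$. Put
\[
W_i'=W_i\setminus\bigcup_{i'<i}W_{i'},\qquad R_x^+=\bigcup\{W_i':x\in T_{W_i}\}\supset R_x.
\]
The set $R_x^+\setminus R_x$ is covered by those $W'_i$ for which $R_x$ crosses $W_i$. So the $\pi$-average of $\nu(R_x^+)$ is at most $2^{-j_0-1}$, and the set $X'=\{x\in\supp\pi:\nu(R_x^+)\le2^{-j_0}\}$ has $\pi(X')\ge\frac12$.

Give a parameter defining $W_i$ the weight $\nu(W_i')$. Then $\nu(R_x^+\triangle R_{x'}^+)$ is the total weight of those $W$ for which $T_W$ contains exactly one of $x,x'$. As $x,x'$ vary, these sets of parameters form a definable family independent of $j_0$. By Fact~\ref{f:net} there are collections $N_j\subset\{T_{W_1},\ldots,T_{W_L}\}$ for $j_0\le j\le j_1$ such that
\begin{equation}\label{e:net}
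\nu(R_x^+\triangle R_{x'}^+)\le2^{-j-1}\quad\text{whenever $x,x'$ lie in the same atom of }N_j.
\end{equation}
Enlarge them so that they are increasing in $j$ and $N_{j_1}$ contains every $T_{W_i}$. Then $|N_j|\le C_0j2^j$ with $C_0$ independent of $j_0$.

In each atom of $N_j$ meeting $X'$ choose a point of $X'$. For $x\in X'$, let $v_j(x)$ be the point chosen in the atom of $x$, and define
\[
D_{j_0}(x)=R^+_{v_{j_0}(x)},\qquad D_j(x)=R^+_{v_j(x)}\setminus R^+_{v_{j-1}(x)}\quad(j_0<j\le j_1).
\]
The set $D_j(x)\in\mc D$ depends only on the atom of $N_j$ containing $x$. It has measure at most $2^{-j}$: for $j=j_0$ this is the definition of $X'$, and otherwise it is \eqref{e:net} for $N_{j-1}$. Moreover
\[
R_x\subset R_x^+=R^+_{v_{j_1}(x)}\subset\bigcup_jD_j(x).
\]
Since $\sum j^{-2}<2$, some $j$ has $\lambda\{(x,y):x\in X',\ y\in D_j(x)\}\ge\lambda(R)/(4j^2)$. Use this $N_j$ and these sets, with $D_P=\emptyset$ for atoms missing $X'$.
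\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
Rounding down, we may assume $n=2^u$ for an integer $u\ge0$. Put $\theta=\eta/2$. By Fact~\ref{f:atoms} we can fix $j_0$ so that the following holds for all $j\ge j_0$: we have $4j^2\le2^{\theta j}$, and any collection of at most $C_0j2^j$ members of $\mc T$ has at most $2^{j(\dim Z+\theta)}$ atoms meeting a given $Z\in\mc Z$. Take $j_1$ and $\mc D$ from Lemma~\ref{l:step}.

We construct by induction on $u$ a partition $\mc P$ and sets $Q_P'\subset Y$ such that
\begin{enumerate}[(i)]
\item each $Z\in\mc Z$ meets at most $2^{u(\dim Z+\theta)}$ parts;
\item $\nu(Q'_P)\le2^{j_1-u}$ and $\lambda(\bigcup_PP\times Q_P')\ge2^{-\theta u}\lambda(R)$;
\item each $P$ is a Boolean combination of at most $uC_0j_12^{j_1}$ members of $\mc T$, and each $Q'_P$ is an intersection of at most $u$ members of $\mc D$.
\end{enumerate}
For $u\le j_1$ take $\mc P=\{G\}$ and $Q'_G=Y$. For $u>j_1$ apply Lemma~\ref{l:step}. For each resulting atom $P$, the measures $2^j\nu|_{D_P}$ and $\lambda|_{P\times D_P}$ satisfy the hypotheses with $u-j$ in place of $u$. Apply induction to them, intersect the parts obtained with $P$, and intersect the subsets of $Y$ obtained with $D_P$. The bounds for the two stages combine to give (i)--(iii).

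By (iii) and Fact~\ref{f:distal}, each part $P$ is a union of $(u+2)^{O(1)}$ members of $\mc T^*$. So $b(P\cap Z)\le(u+2)^{O(1)}=O(2^{\theta u})$ by Fact~\ref{f:top}, and (i) gives \eqref{e:deg}. Likewise each $Q'_P$ is a union of $O(2^{\theta u})$ members of $\mc Q=\mc D^*\cup\{\emptyset\}$. Let $Q_P$ be one of these maximizing $\lambda(P\times Q_P)$. Then (ii) gives the remaining conclusions.
\end{proof}

\section{Covering a definable relation by boxes}

We now apply Proposition~\ref{p:one} to each factor in turn. This is possible because the sets $Q_P$ come from one definable family.

\begin{prop}\label{p:boxes}
Fix $\eta>0$, a definable family $\mc Z$ of subsets of $G$, and a definable family $\mc E$ of subsets of $G^m$. Let $E\in\mc E$, let $\mu=\mu_1\times\cdots\times\mu_m$ be a product of measures on $G$, and let $n\ge2$. Then there are sets $A_i\subset\supp\mu_i$, partitions $\mc P_i$ satisfying \eqref{e:deg}, and a union $\Omega$ of boxes $\prod_i(P_i\cap A_i)$ with $P_i\in\mc P_i$, such that
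\[
\mu(\Omega)\ll\mu(E)+1/n,\qquad\mu(E\cap\Omega)\gg n^{-\eta}\mu(E).
\]
\end{prop}

\begin{proof}
Starting from $\Omega_0=E\cap\supp\mu$, we construct sets
\[
\Omega_i=\Big\{x\in\prod_{j\le i}A_j\times\prod_{j>i}\supp\mu_j:\ \phi_i\big(c_0,c_1(x_1),\ldots,c_i(x_i),x_{i+1},\ldots,x_m\big)\Big\}.
\]
Here the formula $\phi_i$ depends only on $\mc E,\mc Z,\eta$, the tuple $c_0$ is a parameter defining $E$, and each tuple-valued function $c_j$ is constant on the parts of $\mc P_j$. We will ensure that
\begin{equation}\label{e:iter}
\mu(\Omega_i)\ll\mu(\Omega_{i-1})+1/n,\qquad\mu(E\cap\Omega_i)\gg n^{-\eta/m}\mu(E\cap\Omega_{i-1}).
\end{equation}
Then $\Omega=\Omega_m$ is as required.

Given $\Omega_{i-1}$, regard $\phi_{i-1}$ as a relation $R$ between $x_i$ and the tuple $y$ of all its other arguments. Thus $y$ is a function of $(x_j)_{j\ne i}$. Let $\nu$ be the image of $\prod_{j<i}\mu_j|_{A_j}\times\prod_{j>i}\mu_j$ under this function, so that
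\[
\mu(\Omega_{i-1})=\sum_{a}\mu_i(a)\nu(R_a).
\]
To each $a\in\supp\mu_i$ assign the largest power of two $n'\in[1,n]$ with $\nu(R_a)\le1/n'$. Then $1/n'\le2\nu(R_a)+2/n$. There are $O(\log n)$ possible values, so for one value $n'$ the corresponding set $A_i$ satisfies
\[
\mu(E\cap\Omega_{i-1}\cap\{x_i\in A_i\})\gg\mu(E\cap\Omega_{i-1})/\log n.
\]
Restrict $\mu$ to the set on the left, and let $\lambda$ be its image under $x\mapsto(x_i,y)$. Apply Proposition~\ref{p:one} with $n'$ and $\eta/(2m)$ to obtain $\mc P_i$ and the sets $Q_P$. Let $c_i$ send each part $P$ to a parameter defining $Q_P$, and let $\phi_i$ say that $y$ belongs to the member of $\mc Q$ with that parameter.

Now $\mu(\Omega_i)\ll\mu_i(A_i)/n'\le2\mu(\Omega_{i-1})+2/n$, and $\mu(E\cap\Omega_i)\ge\lambda(\bigcup_PP\times Q_P)$. This proves \eqref{e:iter}.
\end{proof}

\section{Bounding the size of a common refinement}

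In this section we show that refining a partition satisfying \eqref{e:deg} by about $n$ further sets costs almost nothing. Counting sign patterns through components of boundaries goes back to Pollack and Roy \cite{PR}; see Basu \cite{Basu} for o-minimal fields.

\begin{prop}\label{p:joint}
Let $\mc F$ be a definable family of subsets of $G$ of dimension at most $k$. There is a definable family $\mc Z$ with the following property. If $\mc P$ satisfies \eqref{e:deg} and $F,F_1,\ldots,F_q\in\mc F$, then $F$ meets only $O(n^\eta(n+q)^k)$ of the sets $P\cap\Delta$, where $P\in\mc P$ and $\Delta$ is an atom of $F_1,\ldots,F_q$.
\end{prop}

We first use the group to replace definable sets by closed ones.

\begin{lem}\label{l:closed}
For every definable family $\mc F$ of subsets of $G$ there is a definable family $\mc K$ of closed sets such that, whenever $A\subset F\in\mc F$ with $A$ finite, some $K\in\mc K$ has $A\subset K\subset F$.
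\end{lem}

\begin{proof}
Induct on the maximum dimension of a member, the empty set being trivial. Let $B$ be the closure of $\overline F\setminus F$, so $\dim B<\dim F$. As $B$ is closed, there is a basic open $V\ni1$ with $BV$ disjoint from $A\setminus B$. The closed set $\overline F\setminus BV$ is contained in $F$, contains $A\setminus B$, and ranges over a definable family. Take its union with the set supplied by induction for $A\cap B\subset F\cap B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:joint}]
Apply Lemma~\ref{l:closed} to the members of $\mc F$ and their complements to obtain $\mc K$. For $F\in\mc F$ and a sequence $I$ of members of $\mc K$, define $Z_I$ by $Z_\emptyset=F$ and $Z_{(I,K)}=\partial_{Z_I}K$. By Fact~\ref{f:top} we have $\dim Z_I\le k-|I|$, and $Z_I=\emptyset$ for $|I|>k$. These sets form a definable family $\mc Z$.

Let $A$ contain one point from each nonempty set $F\cap P\cap\Delta$. Choose $K_i^\pm\in\mc K$ with
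\[
A\cap F_i\subset K_i^+\subset F_i,\qquad A\setminus F_i\subset K_i^-\subset G\setminus F_i.
\]
For an atom $\Delta$ with sign pattern $\sigma$, the closed set $K_\Delta=\bigcap_iK_i^{\sigma_i}$ satisfies $A\cap\Delta\subset K_\Delta\subset\Delta$. From now on $I$ ranges over sequences drawn from the $2q$ sets $K_i^\pm$.

Suppose $F$ meets $P\cap\Delta$. Then it meets $P\cap K_\Delta$. Choose $I$ of maximal length such that $Z_I$ meets $P\cap K_\Delta$, and a definably connected component $U$ of $P\cap Z_I$ meeting $K_\Delta$. By maximality, no point of $U\cap K_\Delta$ lies in any $\partial_{Z_I}K_i^{\sigma_i}$. So $U\cap K_\Delta$ is open as well as closed in $U$, and hence $U\subset P\cap\Delta$.

The sets $P\cap\Delta$ are disjoint, so the number meeting $F$ is at most
\[
\sum_I\sum_{P\in\mc P}b(P\cap Z_I)\ll\sum_{j=0}^k(2q)^jn^{k-j+\eta}\ll n^\eta(n+q)^k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{B}}

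Let $S$ range over a definable family, and discard the members of dimension greater than $k$. Put $m=k+1$ and
\[
E=\{(x_1,\ldots,x_m)\in G^m:x_1\cdots x_m\in S\}.
\]
By Theorem~\ref{A} and Proposition~\ref{p:grid}, there is a $t$, depending only on the family and $k$, such that $E$ contains no product of $m$ sets of size $t$ when $S$ is as in the theorem. By truncating the distributions, it suffices to bound $p=\mu(E)$, where $\mu=\mu_1\times\cdots\times\mu_m$ is a product of measures giving each point mass at most $\rho_*$.

Let $\eta=\min(\eps,\frac12)$ and $n=\lceil\rho_*^{-1/(k+2)}\rceil$. We may assume $n$ is large. Fixing all coordinates except the $i$th to be $y\in G^{m-1}$ leaves a fiber $E^{i,y}\subset G$ of the form $aSb$. These translates form a definable family $\mc F$ of sets of dimension at most $k$. Take $\mc Z$ from Proposition~\ref{p:joint}, and then $A_i,\mc P_i,\Omega$ from Proposition~\ref{p:boxes}.

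Let $B=B_1\times\cdots\times B_m$ be one of the nonempty boxes of $\Omega$, and write $B_{-i}=\prod_{j\ne i}B_j$. Apply Fact~\ref{f:net} to the normalized product measure on $B_{-i}$ and the sets
\begin{equation}\label{e:sep}
\{y:E^{i,y}\text{ contains exactly one of }a,a'\},\qquad a,a'\in G.
\end{equation}
This gives a set $N_i(B_{-i})$ of size $O(n\log n)$, which we choose \emph{as a function of $i$ and $B_{-i}$ only}. Split $B_i$ into classes according to the atoms of $\{E^{i,y}:y\in N_i(B_{-i})\}$. If $a,a'$ lie in the same class, then the set \eqref{e:sep} has relative measure at most $1/n$ in $B_{-i}$.

Doing this for each $i$ and each $B$ partitions $\Omega$ into \emph{sub-boxes} $D=D_1\times\cdots\times D_m$. Put $\alpha_D=\mu(E\cap D)/\mu(D)$. Call $D$ \emph{full} if $\alpha_D>1-\frac1{2t^m}$, and \emph{thin} if $\mu_i(D_i)\le mt^2\rho_*$ for some $i$.

The first claim is the argument behind regularity lemmas for bounded VC-dimension \cite{LS,FPS}, applied inside each box.

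\begin{clm}
The measure of the part of $E$ lying in sub-boxes that are not full is $O(\mu(\Omega)/n)$.
\end{clm}

\begin{proof}
Fix $B$ and sample $x$ from the normalized measure on $B$. Obtain $x'$ by independently resampling each coordinate within its class. The pairs $(x_i,x_i')$ are independent, and $x_i'$ has the same distribution as $x_i$. Pass from $x$ to $x'$ one coordinate at a time. At step $i$ the other coordinates are independent of $(x_i,x_i')$ and follow the normalized measure on $B_{-i}$. So membership in $E$ changes at that step with probability at most $1/n$. Since $x,x'$ are independent given their common sub-box, we get
\[
\sum_{D\subset B}2\alpha_D(1-\alpha_D)\mu(D)\le\frac mn\,\mu(B).
\]
A sub-box that is not full contributes at least $t^{-m}\mu(E\cap D)$ to the left side. Now sum over $B$.
\end{proof}

\begin{clm}
Every full sub-box is thin.
\end{clm}

\begin{proof}
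Suppose $D$ is full and not thin. Sample $t$ independent points from the normalized measure on each $D_i$. The probability that two samples from the same $D_i$ coincide is at most $m\binom t2/(mt^2)<\frac12$. The probability that one of the $t^m$ resulting tuples lies outside $E$ is also less than $\frac12$. So $E$ contains a product of $m$ sets of size $t$, a contradiction.
\end{proof}

\begin{clm}
The measure of the part of $E$ lying in thin sub-boxes is $O(\rho_*n^{k+2\eta})$.
\end{clm}

\begin{proof}
Fix $i$, and fix the other coordinates $y\in\prod_{j\ne i}A_j$. This determines $B_{-i}$, and hence the $O(n\log n)$ members of $\mc F$ used to split the $i$th factor. As $x_i$ ranges over $E^{i,y}\in\mc F$, Proposition~\ref{p:joint} shows that only $O(n^\eta(n\log n)^k)=O(n^{k+2\eta})$ classes $D_i$ occur. Those with $\mu_i(D_i)\le mt^2\rho_*$ therefore have total measure $O(\rho_*n^{k+2\eta})$. Integrate over $y$ and sum over $i$.
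\end{proof}

Combining the three claims with Proposition~\ref{p:boxes} gives
\[
n^{-\eta}p\ll\mu(E\cap\Omega)\ll\frac1n\Big(p+\frac1n\Big)+\rho_*n^{k+2\eta}.
\]
Since $\rho_*\ll n^{-k-2}$, we obtain $p\ll n^{\eta-1}p+n^{-2+3\eta}$. For large $n$ the first term on the right can be absorbed into the left side. Hence
\[
p\ll n^{-2+3\eta}\le\rho_*^{\frac{2-3\eta}{k+2}}\le\rho_*^{\frac2{k+2}-\eps},
\]
which proves Theorem~\ref{B}.\qed

\begin{thebibliography}{99}
\small
\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson and S. Starchenko, Vapnik--Chervonenkis density in some theories without the independence property, I, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Basu} S. Basu, Combinatorial complexity in o-minimal geometry, \emph{Proc. London Math. Soc.} 100 (2010).
\bibitem{Beh} F. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).
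\bibitem{CGS} A. Chernikov, D. Galvin and S. Starchenko, Cutting lemma and Zarankiewicz's problem in distal structures, \emph{Selecta Math.} 26 (2020).
\bibitem{Do} T. Do, Zarankiewicz's problem for semi-algebraic hypergraphs, arXiv:1705.01979.
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{FKS} J. Fox, M. Kwan and H. Spink, Geometric and o-minimal Littlewood--Offord problems, arXiv:2106.04894.
\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} 61 (2019).
\bibitem{GK} A. Grebennikov and M. Kwan, Geometric Littlewood--Offord problems via lattice point counting, arXiv:2505.24699.
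\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987).
\bibitem{JS} T. Ju\v{s}kevi\v{c}ius and G. \v{S}emetulskis, Optimal Littlewood--Offord inequalities in groups, \emph{Combinatorica} 39 (2019).
\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in \emph{An irregular mind}, Springer, 2010.
\bibitem{Mat} J. Matou\v{s}ek, Tight upper bounds for the discrepancy of half-spaces, \emph{Discrete Comput. Geom.} 13 (1995).
\bibitem{Ng} H. Nguyen, Anti-concentration of inhomogeneous random walks, arXiv:1508.01393.
\bibitem{Pil} A. Pillay, On groups and fields definable in o-minimal structures, \emph{J. Pure Appl. Algebra} 53 (1988).
\bibitem{PR} R. Pollack and M.-F. Roy, On the number of cells defined by a set of polynomials, \emph{C. R. Acad. Sci. Paris} 316 (1993).
\bibitem{Sp} H. Spink, Multiplicative structures and random walks in o-minimal groups, arXiv:2206.08276.
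\bibitem{TY} J. Tidor and H.-H. H. Yu, Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results, arXiv:2407.20221.
\bibitem{Tong} M. Tong, Zarankiewicz bounds from distal regularity lemma, arXiv:2410.13695.
\end{thebibliography}

\end{document}
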